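# Exact Level Statistics at the Avalanche Threshold of Many-Body Localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the level statistics at the avalanche threshold of the many-body localization (MBL) transition, in the quantum sun model of a thermal seed coupled to localized spins. Let the logarithms of the couplings perform a random walk, and let arbitrarily weak generic Ising terms remove exact degeneracies. We prove that exactly at the threshold $\alpha=1/\sqrt2$ the gap ratios of every order converge to their Poisson distributions, and not to those of the short-range plasma model. This holds for any seed and coupling strength, in orthogonal and unitary models, with or without $S_z$ conservation. All eigenstates have fractal dimension zero. For the standard model without Ising terms, we prove that the statistics approach Poisson at weak coupling for every $\alpha<1$, with the thermodynamic limit taken first. Earlier rigorous results required $\alpha\ll1/\sqrt2$.

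## I. Introduction

An isolated disordered quantum system may thermalize or may be many-body localized. The two behaviors leave different marks on the spectrum: thermal levels repel as in random matrix theory, while localized levels are uncorrelated [1]. Much less is known about the point that separates them.

Several effective models have been fitted to the transition region. Among them are the mean-field plasma model [2], the short-range plasma model (SRPM) [3], and its weighted and $\beta$–$h$ extensions [4]. Rao [5] studied Heisenberg chains of up to 16 spins and found that gap ratios of order $n\le4$ follow the SRPM, with $\beta=1$ in orthogonal models and $\beta=2$ in unitary ones. He argued that these distributions are universal, and that the critical point is closer to the MBL phase than to the thermal one. Such fits cannot decide what survives in the thermodynamic limit.

The leading theory of the transition is the avalanche, in which a thermal seed absorbs localized spins one after another [6–8]. Thiery, Huveneers, Müller and De Roeck argued from a phenomenological scheme that its critical point is localized [7]. The mechanism is isolated in the quantum sun model [9,10], where spin $j$ couples to the seed with strength $\alpha^j$ and the predicted threshold is $\alpha_c=1/\sqrt2$. Numerical work reports intermediate statistics at criticality [11].

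The closest rigorous work is that of De Roeck and Hannani [12]. They prove localization for $\alpha<1/8$, and Poisson statistics at the center of the spectrum for sufficiently small $\alpha$. Proofs for chains [13] concern the strongly disordered regime.

In this paper we obtain the spectrally averaged gap ratio distributions of all orders at the threshold itself, for couplings with random-walk fluctuations. At weak coupling we also go beyond the threshold. The main step is to prove that a single bottleneck in the couplings stops the avalanche at all later scales.

Sec. II states the results. Sec. III proves localization behind a bottleneck, and Sec. IV derives the gap ratio distributions. Sec. V applies this to orthogonal and unitary models, and Sec. VI concludes.

## II. Model and Method

The seed, or dot, consists of $N_0$ spins labeled $j\le0$. The Hamiltonian is

$$
H=H_{\rm dot}+\sum_{j=1}^L h_jS_j^z+\sum_{j=1}^L J_j\big(O_jS_j^++O_j^\dagger S_j^-\big)+\sum_I K_I\prod_{i\in I}\sigma_i^z ,
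\qquad J_j=g\,\alpha^je^{W_j}. \tag{1}
$$

Here $H_{\rm dot}$ is any Hermitian operator on the dot, and the $O_j$ are any dot operators with $\|O_j\|\le1$. Real choices give orthogonal models and complex choices give unitary ones. There are three mutually independent sources of disorder.

- The fields $h_j$ are i.i.d. with a compactly supported density $p$ of bounded variation, for instance a box distribution.
- $W_j$ is a random walk whose i.i.d. steps have mean zero and finite variance. It describes a fluctuating local decay rate. The standard model has $W_j\equiv0$.
- The Ising couplings $K_I$, indexed by nonempty sets of spins, are either absent or *generic*. Generic means independent and atomless, with $\sum_{\max I=j}|K_I|\le e^{-3j}$. They may be arbitrarily small.

The $n$-th order gap ratio is $r_i^{(n)}=(E_{i+2n}-E_{i+n})/(E_{i+n}-E_i)$. Consider the densities

$$
P_\gamma(r)=\frac{\Gamma(2\gamma)}{\Gamma(\gamma)^2}\frac{r^{\gamma-1}}{(1+r)^{2\gamma}} . \tag{2}
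$$

The SRPM gives $\gamma=n(\beta+1)$ [5], and Poisson statistics gives $\gamma=n$. Let $\mathcal D_n$ be the Kolmogorov distance between $P_n$ and the empirical distribution of the $r_i^{(n)}$ in one sample.

**Theorem 1.** *Fix any $n\ge1$.*

*(a) Let $\alpha=1/\sqrt2$ and let the walk have nonzero variance, with any dot and any $g$. With probability tending to one, every eigenvector has all but $e^{-L}$ of its weight on at most $e^{L^{2/3}}$ product states. If the Ising couplings are generic, then $\lim_{L\to\infty}\mathbb E\,\mathcal D_n=0$.*

*(b) For such a walk and generic Ising couplings, $\lim_{\alpha\downarrow1/\sqrt2}\limsup_{L\to\infty}\mathbb E\,\mathcal D_n=0$.*

*(c) Let $\alpha<1$ be arbitrary, let $H_{\rm dot}$ be nondegenerate, and let the Ising couplings be absent. The case $W_j\equiv0$ is allowed. Then $\lim_{g\to0}\limsup_{L\to\infty}\mathbb E\,\mathcal D_n=0$.*

*If total $S_z$ is conserved, the same holds within a sector of smallest $|S_z|$.*

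In avalanche theory, spin $j$ is absorbed when $J_j2^{(N_0+j)/2}\gg1$. At the threshold, the logarithm of this quantity is an unbiased walk. It has deep dips, but it also returns to arbitrarily large values, so we must show that the avalanche cannot restart.

We merge all spins before a dip into a bath $\mathbb C^d$, about which we assume nothing. Relabel the remaining spins $1,\dots,L$ and call their configurations $x\in\{0,1\}^L$ *sites*. Up to a constant,

$$
H=H_B+h\cdot x+\sum_j\big(V_jS_j^++V_j^\dagger S_j^-\big)+\sum_jF_j . \tag{3}
$$

The $V_j$ act on the bath. Each $F_j$ is diagonal in $x$ and depends only on $x_1,\dots,x_j$. We allow $H_B$ and the $F_j$ to be bounded random operators independent of $h$. The *bottleneck condition*, with parameters $m$ and $c\in(0,1]$, is

$$
d\le e^m,\qquad \|V_j\|_{\rm HS}\le e^{-\kappa\sqrt m-2cj},\qquad \|F_j\|\le e^{-3m-2cj}, \tag{4}
$$

where $\kappa=16v+10$ and $v=\sqrt{8/c}$.

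Give spin $j$ the weight $cj$, and set $|x-y|=\sum_jcj|x_j-y_j|$. Write $B(x,R)$ for the corresponding ball. The number of vectors in $\{-1,0,1\}^L$ of weight at most $R$ is bounded by

$$
\inf_{t>0}e^{tR/c}\prod_j(1+2e^{-tj})\le \inf_{t>0} e^{tR/c+2/t}= e^{v\sqrt R}=:\mathcal V(R). \tag{5}
$$

Volumes therefore grow subexponentially, while hopping decays exponentially. We exploit this on the scales

$$
D_k=(10m)^{(5/4)^k},\qquad \mu_k=12^{-k}m^{-3/5},\qquad \rho_k=3\cdot10^QD_k/\mu_k , \tag{6}
$$

where $Q=\lceil2/c\rceil+2$. For large $m$ and all $k\ge0$,

$$
\ln\mathcal V(20\rho_{k+1})\le D_k^{0.95},\qquad \ln d\le D_k/10,\qquad \rho_k/\rho_{k+1}\le m^{-1/4}. \tag{7}
$$

Finally, put $N=d2^L$ and $\delta=L^3/N$, and choose a site $x$ uniformly at random. Consider the event that two orthonormal eigenvectors have energies within $\delta$ and each has weight at least $0.99$ in $B(x,18\rho_k)$. Let $\Theta_k$ be the $\limsup$ of its probability as $L\to\infty$.

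**Theorem 2.** *Assume (4) with $m\ge m_0(c,p)$, and let $L\to\infty$.*

*(i) With probability at least $1-e^{-\sqrt m}-o(1)$, every eigenvector has all but $e^{-10L}$ of its weight on at most $e^{L^{2/3}}$ basis states.*

*(ii) For all $k\ge0$ and $n\ge1$,*

$$
\limsup_{L\to\infty}\mathbb E\,\mathcal D_n\le e^{-\sqrt m}+C_n\big[e^{-D_k/4}+\mathcal V(10\rho_k)\,\Theta_k\big].
$$

The proof is a multiscale analysis [14], performed on eigenvectors in the spirit of Ref. [15]. Resonance-free shells and local maxima of eigenfunctions are familiar from quasiperiodic operators [16], and weighted sets of spins from KAM theory [17]. Lemma 2 is a multi-volume Wegner estimate, related to Ref. [18]. Lemma 4 adapts the classical principle that large independent displacements produce Poisson points [19].

## III. Localization Behind a Bottleneck

In this section we condition on $H_B$ and the $F_j$. Constants $C$ depend only on $c$ and $p$, and $m$ is large.

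### A. Peaks and resonances

Let $f\ge0$ be a nonzero function on sites. Call $x$ a *$\mu$-peak* of $f$ if $f(y)\le f(x)e^{\mu|x-y|}$ for all $y$. By the triangle inequality, any maximizer of $z\mapsto f(z)e^{-\mu|y-z|}$ is a $\mu$-peak. Hence every $y$ has a $\mu$-peak $z$ with

$$
f(y)\le f(z)e^{-\mu|y-z|}. \tag{8}
$$

For an eigenvector $H\psi=E\psi$ we take $f(y)=\|\psi(y)\|$, the norm in $\mathbb C^d$.

**Lemma 1.** *Let $e^{-m}f\le\tilde f\le f$, $\mu\le1$ and $x\in X\subset B(x,R')$. Suppose that the shell $R\le{\rm dist}(y,X)\le3R$ contains no $\mu$-peak of $\tilde f$. Suppose also that $x$ is a $\mu'$-peak of $f$, with $\mu'(R'+3R)\le\mu R/4$. Then some unit vector $\phi$ supported in $B(x,R'+2R)$ obeys*

$$
\|(H-E)\phi\|\le(2/c)\,\mathcal V(R'+2R)\,e^{m-\mu R/4}.
$$

*Proof.* Let $3R/2\le{\rm dist}(y,X)\le5R/2$, and apply (8) to $\tilde f$. The peak $z$ has $|y-z|\ge R/2$, so

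$$
f(y)\le e^mf(x)\,e^{\mu'(R'+5R/2)-(\mu-\mu')|y-z|}\le f(x)e^{m-\mu R/4}.
$$

Let $\chi$ project onto the sites within $2R$ of $X$. Then $(H-E)\chi\psi=[H,\chi]\psi$ involves only edges that leave this set, and an edge of length $\ell$ has norm at most $e^{-2\ell}$.

If $\ell\le R/2$, both ends of the edge obey the bound just proved. If $\ell>R/2$, each end contributes at most $f(x)e^{\mu'(R'+2R+\ell)-2\ell}\le f(x)e^{-\ell-\mu R/4}$. Sum over edges using $\sum_je^{-cj}\le1/c$, and divide by $\|\chi\psi\|\ge f(x)$. ∎

**Lemma 2.** *Let $y_0,\dots,y_q$ be sites, with $q\le Q$. Let $T_i$ be the set of spins on which $y_i$ differs from $y_0$ while $y_1,\dots,y_{i-1}$ agree with $y_0$. Suppose that $T_i$ has weight $w_i\ge q2^{q+2}\rho$ for $1\le i\le q$. Let $H_i$ be the compression of an operator of the form (3) to a set $\Lambda_i\subset B(y_i,\rho)$. Then*

$$
\mathbb P\big(\exists E:\ {\rm dist}(E,{\rm spec}\,H_i)\le\epsilon\ \text{ for all } i\big)\le\big(d\,\mathcal V(\rho)\big)^{q+1}(C\epsilon)^q .
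$$

*Proof.* Fix one ordered eigenvalue $\lambda_i$ of each $H_i$. The prefactor counts these choices.

Define $u_{i,j}=cj\,(y_{i,j}-y_{0,j})/w_i$ for $j\in T_i$, and $u_{i,j}=0$ otherwise. The vectors $u_i$ have disjoint supports and unit $\ell^1$ norm. For $z\in\Lambda_l$, the number $u_i\cdot(z-y_0)$ lies in $[0,1]$. It is within $\rho/w_i$ of $0$ if $l<i$, and within $\rho/w_i$ of $1$ if $l=i$.

Move $h$ to $h+\sum_it_iu_i$, changing one $t_i$ at a time. By Weyl's inequality, the vector $(\lambda_l-\lambda_0)_{l\ge1}$ changes by $Mt$. Here $M$ is entrywise within $2^{-q-1}/q$ of a lower triangular matrix with unit diagonal and entries in $[0,1]$. Hence $\|M^{-1}\|_\infty\le2^{q+1}$. In each such plane, the set of $t$ with all $|\lambda_l-\lambda_0|\le2\epsilon$ therefore has diameter at most $C\epsilon$.

Let $p_i$ be the product density of the fields in $T_i$. Bound it on each line in direction $u_i$ by $\int|u_i\cdot\nabla p_i|\,dt_i$. Integrating over the transverse variables gives at most $\|u_i\|_1\|p'\|_1=\|p'\|_1$. This proves the claim for smooth $p$. Mollification extends it to bounded variation. ∎

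Call a site $x$ *$k$-resonant at $E$* if some unit vector $\phi$ supported in $B(x,\rho_k)$ has $\|(H-E)\phi\|\le e^{-D_k}$. In that case the compression of $H$ to the ball has an eigenvalue within $e^{-D_k}$ of $E$.

**Proposition.** *For each $L$ there is an event $\Omega$, of probability at least $1-e^{-\sqrt m}$, on which the following holds for all $k$. Every $\mu_k$-peak of every eigenvector is $k$-resonant at its eigenvalue.*

We prove this by induction in the next two subsections.

### B. The first scale

Set $\eta=e^{-2m}$ and $\theta_j=(c/8)e^{-3cj/2}$. Define

$$
b(t)=\frac1{\min(1,\max(\eta,|t|))},\qquad A(\varepsilon)=b(H_B-\varepsilon)^{1/2},
$$

so that $1\le A\le e^m$. Let $\mathcal B_0$ be the $\eta$-neighborhood of ${\rm spec}\,H_B$. For $j\ge1$ let

$$
\mathcal B_j=\big\{\varepsilon:\ \|A(\varepsilon-h_j)V_jA(\varepsilon)\|>\theta_j\ \text{ or }\ \|A(\varepsilon)V_jA(\varepsilon+h_j)\|>\theta_j\big\}.
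$$

This set depends on $h$ only through $h_j$, and it is empty for $j>j_*:=4m/c$. Call $x$ *bad at $E$* if $\varepsilon_x=E-h\cdot x$ lies in some $\mathcal B_j$ with $j\ge0$.

**Lemma 3.** *With probability at least $1-\frac12e^{-\sqrt m}$, the following holds for all $E$. A chain of bad sites with steps of length at most $240m$ stays within $300m^{3/2}$ of its starting point.*

*Proof.* Let $\mathcal B_j^+$ be the closed $\eta$-neighborhood of $\mathcal B_j$. We first bound its length. Since $\ln b$ is $\eta^{-1}$-Lipschitz, on $\mathcal B_j^+$ one of the two norms exceeds $\theta_j/e$. In an eigenbasis of $H_B$, with eigenvalues $\lambda_a$,

$$
\|A(\varepsilon-h_j)V_jA(\varepsilon)\|_{\rm HS}^2=\sum_{a,a'}|(V_j)_{aa'}|^2\,b(\lambda_a-\varepsilon+h_j)\,b(\lambda_{a'}-\varepsilon).
$$

Subtract the constant $\|V_j\|_{\rm HS}^2\le\theta_j^2/(2e^2)$. Since $b\ge1$ and $\int(b-1)=4m$, the remainder is nonnegative and its $\varepsilon$-integral has mean at most $Cm^2\|V_j\|_{\rm HS}^2$. The second norm is a translate of the first. Markov's inequality thus gives

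$$
\mathbb E|\mathcal B_j^+|\le Cm^2e^{-2\kappa\sqrt m-cj}.
$$

Also $|\mathcal B_0^+|\le4e^{-m}$. Except with probability $Cm^2e^{-\kappa\sqrt m}$, we therefore have

$$
|\mathcal B_j^+|\le e^{-\kappa\sqrt m}\quad\text{for all }j\ge0 . \tag{9}
$$

Now explore the cluster of bad sites connected to a bad site $x_0$. Let $e_j$ be the coordinate vectors, put $e_0=0$, and start from $U_0=\{0\}$. Given a subspace $U_i$, call $y$ *old* if $y-x_0\in U_i+\mathbb Re_j$ for some $0\le j\le j_*$.

If the cluster contains a site that is not old, it contains such a site $y$ within $240m$ of an old one. Record $\xi_{i+1}=y-x_0$ and an index $j_{i+1}$ with $\varepsilon_y\in\mathcal B_{j_{i+1}}$. Then set

$$
U_{i+1}=U_i+\mathbb Re_{j_{i+1}}+\mathbb R\xi_{i+1}.
$$

Each step adds weight at most $248m$ to the joint support of $U_i$. So if the exploration stops before $s=\lceil\sqrt m\rceil$ steps, the cluster lies within $300m^{3/2}$ of $x_0$. It remains to bound the probability of completing $s$ steps.

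We count the possible records. Every bad $\varepsilon$ lies within a bounded distance of ${\rm spec}\,H_B$. Hence $\varepsilon_{x_0}$ is within $\eta$ of one of $Ce^{3m}$ fixed grid points $\varepsilon^*$. A subspace of dimension $r$ contains at most $3^r$ points of $\{-1,0,1\}^L$, and $\dim U_i\le2i$. Each step therefore has at most $Cm^2\,9^s\,\mathcal V(240m)$ outcomes.

For a fixed record we need $\varepsilon^*-h\cdot\xi_i\in\mathcal B_{j_i}^+$ for every $i$. This condition no longer refers to $x_0$ or $E$. List the linear forms $h_{j_1},\,h\cdot\xi_1,\,h_{j_2},\,h\cdot\xi_2,\dots$, omitting $h_{j_i}$ if $j_i=0$ or if earlier forms determine it. By construction these forms are linearly independent and have integer coefficients.

Some maximal minor then has modulus at least one, so the joint density of the forms is at most $C^s$. Integrating in reverse order, subject to (9), gives probability at most $(Ce^{-\kappa\sqrt m})^s$. The total probability is at most

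$$
Ce^{3m}\Big[Cm^2\,9^se^{v\sqrt{240m}-\kappa\sqrt m}\Big]^s\le Ce^{3m}e^{-7s\sqrt m}\le Ce^{-4m}.\qquad∎
$$

To prove the Proposition for $k=0$, put $\tilde f(y)=\|A(\varepsilon_y)^{-1}\psi(y)\|$. Suppose that $y$ is not bad. Then $\|A(\varepsilon_y)^{-2}(H_B-\varepsilon_y)^{-1}\|\le1$. Moreover $e^{2m}\sum_j\|F_j\|\le1/4$. The eigenvalue equation gives

$$
\tilde f(y)\le\tfrac14\tilde f(y)+\sum_j\theta_j\tilde f(y^j),
$$

where $y^j$ is $y$ with spin $j$ flipped. Since $\sum_j\theta_je^{cj}\le1/4$, the site $y$ is not a $1$-peak of $\tilde f$.

Let $x$ be a $\mu_0$-peak of $f$. Let $X$ consist of $x$ and all sites reachable from it by steps of length at most $240m$ onto bad sites. The shell with $R=80m$ around $X$ contains no bad site. By Lemma 3, $X\subset B(x,R')$ with $R'+3R\le m^{8/5}$.

Lemma 1 with $\mu=1$ now gives an error of at most $C\mathcal V(m^{8/5})e^{-19m}\le e^{-D_0}$. Thus $x$ is $0$-resonant.

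### C. The inductive step

Put $R_i=10^iD_{k+1}/\mu_{k+1}$ for $0\le i\le Q$. Let $\mathcal E_k$ be the event that, for some $x$ and $E$, every shell $R_i\le|y-x|\le3R_i$ contains a site $y_i$ that is $k$-resonant at $E$. We claim that $\mathbb P(\mathcal E_k)\le e^{-D_k}$.

Call spin $j$ *far* if $cj>D_k$. Let $H'$ be $H$ with $V_j$ and $F_j$ removed for all far $j$. Then $\|H-H'\|\le e^{-D_k}$, and $H'$ conserves the far spins. Decompose each approximate eigenvector according to their values. We obtain sets $\Lambda_i$, each the part of $B(y_i,\rho_k)$ with prescribed far spins, such that

$$
{\rm dist}(E,{\rm spec}\,H'_{\Lambda_i})\le2e^{-D_k}.
$$

Apart from the common shift $h\cdot x$, these spectra are functions of $h$ determined by the following data:

- the spins of $x$ that are not far;
- the differences $y_i-x$;
- the far part of $z-y_i$ for $z\in\Lambda_i$.

There are at most $e^{D_k/c}\mathcal V(\rho_{k+1})^{2Q+2}$ choices, uniformly in $L$. For each choice Lemma 2 applies, since

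$$
w_i\ge|y_i-y_0|-\sum_{0<l<i}|y_l-y_0|\ge R_0\gg\rho_k .
$$

Using (7),

$$
\ln\mathbb P(\mathcal E_k)\le D_k\Big[\frac1c+\frac{Q+1}{10}-Q\Big]+CD_k^{0.95}\le-D_k .
$$

Let $\Omega$ be the event of Lemma 3 with all the $\mathcal E_k$ removed. On $\Omega$, any $\mu_{k+1}$-peak $x$ is surrounded by a shell without $k$-resonant sites. By induction, this shell contains no $\mu_k$-peak.

Apply Lemma 1 with $X=\{x\}$ and $\tilde f=f$. The error is at most $C\mathcal V(\rho_{k+1})e^{m-3D_{k+1}}\le e^{-D_{k+1}}$, so $x$ is $(k+1)$-resonant. This proves the Proposition. ∎

### D. Eigenvectors

Call scale $l$ *clear at $x$* if no $y$ with $8\rho_l\le|y-x|\le20\rho_{l+1}$ is $l$-resonant at an energy where $x$ is also $l$-resonant. By Lemma 2 with $q=1$, this fails with probability at most $e^{-D_l/2}$. Let $k(x)$ be the least $k$ such that all scales $l\ge k$ are clear at $x$.

Work on $\Omega$. Define the *center* $x$ of a unit eigenvector as a site where $f$ is largest. The center is a peak on every scale, so it is resonant on every scale.

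For $l\ge k(x)$, the shell above therefore contains no $\mu_l$-peak. By (8), $f(y)\le e^{-2D_l}$ whenever $10\rho_l\le|y-x|\le10\rho_{l+1}$. Summing over $l$ gives

$$
\sum_{|y-x|>10\rho_k}f(y)^2\le e^{-D_k}\qquad\text{for }k\ge k(x). \tag{10}
$$

Fix an orthonormal eigenbasis $\psi_a$, with energies $E_a$ and centers $x_a$. By (10), at most $2d\,\mathcal V(10\rho_{k(x)})$ of its members have center $x$. Therefore

$$
\frac1N\,\mathbb E\big[1_\Omega\,\#\{a:k(x_a)>k\}\big]\le\sum_{l\ge k}2\mathcal V(10\rho_{l+1})e^{-D_l/2}\le e^{-D_k/4}. \tag{11}
$$

Let $k_*$ be the first scale with $D_{k_*}\ge10L$. At fixed $m$ we have $\rho_k=D_k^{1+o(1)}$, so

$$
\ln\mathcal V(20\rho_{k_*})\le L^{5/8+o(1)}. \tag{12}
$$

The probability that some site has $k(x)>k_*$ is at most $2^{L+1}e^{-5L}$. Equations (10) and (12) prove Theorem 2(i).

## IV. Gap Ratio Distributions

We now perturb the fields slightly. The perturbation leaves their law almost unchanged, but moves neighboring levels almost independently over many spacings. Put $\tau=L^2/N$ and $M=e^{L^{0.7}}$, and call two levels *neighbors* if their energies differ by at most $\delta$.

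**Lemma 4.** *Take between $N/2$ and $N$ numbers $E_a$ in an interval of length $O(L)$. Let the $Z_a$ be jointly Gaussian standard variables with covariances $o_{ab}$. Assume:*

1. *Each $a$ has at most $M$ neighbors.*
2. *Distinct neighbors have $|o_{ab}|\le L^{-1/8}$.*
3. *Each $a$ has $|o_{ab}|>L^{-1/8}$ for at most $Ne^{-L^{3/4}/5}$ indices $b$.*

*Then the empirical distribution of the $n$-th order gap ratios of $Y_a=E_a+\tau Z_a$ converges in probability to $P_n$. With probability tending to one, all but $o(N)$ gaps exceed $\tau/(ML)$.*

*Proof.* Discard the points with $|Z_a|>\ln L$. Their expected number is $o(N)$, and each affects only $O(n)$ ratios. Let $\nu(E)$ be the mean density of the remaining points. It has total variation at most $N/\tau$, and $\nu\le(M+1)/\tau$ by assumption 1.

Call $E$ *regular* if $\nu(E)\ge NL^{-3/2}$ and if $\nu$ varies by at most $L^{-1/8}\nu(E)$ on $[E,E+L^{7/4}/N]$. The $\nu$-mass of the irregular energies is at most

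$$
O(NL^{-1/2})+L^{1/8}\,\frac{L^{7/4}}N\,\frac N\tau=o(N).
$$

Condition on a retained point $Y_a=E$ with $E$ regular, and fix $T>0$. The levels that can land in $[E,E+T/\nu(E)]$ are neighbors of $a$ and of each other. Each lands there with probability $O(TL^{-1/2})$.

By assumption 2, any fixed number of their $Z$'s have a conditional density equal to $1+o(1)$ times the product of standard Gaussian densities. This is uniform on $|Z|\le\ln L$, because $L^{-1/8}\ln^2L\to0$. After rescaling by $\nu(E)$, all joint factorial moments of counts in disjoint intervals thus converge to those of a unit Poisson process.

The next $2n$ rescaled gaps therefore converge to independent exponential variables. Their $n$-th order ratio has density $P_n$. The lower bound on most gaps follows from the upper bound on $\nu$.

To obtain convergence in probability, choose $a$ and $a'$ independently and uniformly. Consider the event that $a$ or one of its neighbors has covariance of modulus above $L^{-1/8}$ with $a'$ or one of its neighbors. By assumptions 1 and 3, it has probability $O(M^2e^{-L^{3/4}/5})\to0$. Outside this event the same moment calculation applies to both windows jointly and makes them asymptotically independent. The variance of the empirical distribution function thus tends to zero. ∎

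*Proof of Theorem 2(ii).* Let $q$ be the number of spins with $j>L/2$, and put $s_{a,j}=2x_{a,j}-1$. With independent standard Gaussians $\omega_j$, define

$$
\tilde H=H+\frac\tau{\sqrt q}\sum_{j>L/2}\omega_j\sigma_j^z,\qquad
Z_a=\frac1{\sqrt q}\sum_{j>L/2}\omega_js_{a,j},\qquad
\hat H=\sum_a(E_a+\tau Z_a)|\psi_a\rangle\langle\psi_a| .
$$

Up to a constant, $\tilde H$ is $H$ with shifted fields. Since $p$ has bounded variation, the law of the fields changes by $O(\tau\sqrt L)\to0$ in total variation. It therefore suffices to treat $\tilde H$. We restrict to $\Omega$ at a cost $e^{-\sqrt m}$, and all expectations below include its indicator.

*Step 1: comparing $\tilde H$ with $\hat H$.* Let $l$ be the last scale with $10\rho_l\le cL/2$. Then $D_l\ge L^{4/5-o(1)}$, and the spins $j>L/2$ are constant on each ball of radius $10\rho_l$. By (10) and (11),

$$
\frac1N\mathbb E\|\tilde H-\hat H\|_{\rm HS}^2=\frac{\tau^2}{Nq}\sum_{a}\sum_{j>L/2}\mathbb E\|(\sigma_j^z-s_{a,j})\psi_a\|^2\le\tau^2e^{-L^{3/4}} .
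$$

By the Hoffman–Wielandt inequality, the ordered eigenvalues of the two operators differ by at most $\tau e^{-L^{3/4}/4}$, apart from an expected number $o(N)$. This is much smaller than $\tau/(ML)$.

*Step 2: neighbors with close centers.* Fix $k$ and delete the levels with $k(x_a)>k$. By (11), their expected fraction is at most $e^{-D_k/4}$. Each site is now the center of at most $2d\,\mathcal V(10\rho_k)$ levels.

Next delete every level that has a remaining neighbor with $|x_a-x_b|<8\rho_{k_*}$. If $|x_a-x_b|<8\rho_k$, then by (10) the event defining $\Theta_k$ occurs at $x_a$. This costs an expected fraction of at most $2\mathcal V(10\rho_k)\Theta_k+o(1)$.

Otherwise $8\rho_l\le|x_a-x_b|<8\rho_{l+1}$ for some $k\le l<k_*$. Both centers are $l$-resonant, at energies within $\delta$. By Lemma 2 and (12), this costs at most

$$
2\mathcal V(10\rho_k)\sum_{l=k}^{k_*-1}\mathcal V(8\rho_{l+1})\big(d\,\mathcal V(\rho_l)\big)^2C(\delta+e^{-D_l})\le e^{-D_k/4}+o(1).
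$$

*Step 3: neighbors with distant centers.* Let $|x-y|\ge8\rho_{k_*}$. By Lemma 2 at scale $k_*$ and (12), the expected number of remaining neighbor pairs with centers $x,y$ is at most $e^{L^{2/3}}/N$. The expected total is at most $Ne^{L^{2/3}}$. Deleting the levels with more than $M$ neighbors thus costs $o(N)$ levels.

The covariance of $Z_a$ and $Z_b$ is the overlap $o_{ab}=q^{-1}\sum_{j>L/2}s_{a,j}s_{b,j}$. For fixed $x$, Hoeffding's inequality bounds the fraction of sites $y$ with overlap of modulus above $L^{-1/8}$ by $2e^{-L^{3/4}/4}$. This gives assumption 3. It also shows that only $o(N)$ neighbor pairs are expected to violate assumption 2, and we delete them.

*Step 4: conclusion.* If at least half the levels survive, Lemma 4 applies to them. Otherwise we use $\mathcal D_n\le1$. Restoring a deleted level changes $O(n)$ ratios, and by Step 1 almost all other ratios change by a factor $1+o(1)$ on passing to $\tilde H$. Hence $\mathbb E[1_\Omega\mathcal D_n]$ is at most $C_n$ times the expected deleted fraction, plus $o(1)$. ∎

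## V. Orthogonal and Unitary Models

No step so far depends on whether $H$ is real or complex. We now prove Theorem 1 for both classes together.

### A. Bottlenecks at the threshold

Take $c=1/10$. Call $m$ a *bottleneck* of the walk if

$$
W_{m+j}\le-(\kappa+1)\sqrt m+j/10\qquad\text{for all }j\ge1 .
$$

The variable $\sup_j(W_{m+j}-W_m-j/10)$ is almost surely finite and independent of $W_m$, and its law does not depend on $m$. By the central limit theorem, the probability of a bottleneck at $m$ stays bounded away from zero for large $m$.

Hence there are infinitely many bottlenecks with positive probability. This event is invariant under finite permutations of the steps, so it has probability one by the Hewitt–Savage law.

Fix such a walk and a large bottleneck $m$. Let the bath consist of the dot and the first $m$ spins, so that $d=2^{N_0+m}\le e^m$. Whenever $\ln(\sqrt2\,\alpha)\le1/m$,

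$$
\|V_j\|_{\rm HS}\le g\,2^{N_0/2}\,2^{-j/2}(\sqrt2\,\alpha)^{m+j}e^{W_{m+j}}\le e^{-\kappa\sqrt m-j/5}.
$$

Also $\|F_j\|\le e^{-3m-3j}$. Thus (4) holds at $\alpha=1/\sqrt2$ and in an interval above it. Since $m$ can be taken arbitrarily large, Theorem 2(i) gives the localization claim in (a).

### B. Absence of degeneracies

We show that $\Theta_k=0$ for generic Ising couplings. Let $x$ be an infinite uniformly random configuration. Define $H_\infty$ by (3), with $h\cdot(y-x)$ as the field term, on the configurations $y$ that differ from $x$ in finitely many spins. It is a real diagonal operator plus a bounded Hermitian one, so it is self-adjoint.

Suppose that the event defining $\Theta_k$ occurs for infinitely many $L$. The eigenvalue equation on the fixed ball $B(x,18\rho_k)$ shows that $E-h\cdot x$ stays bounded. Along a subsequence, the two eigenvectors converge pointwise to eigenvectors of $H_\infty$ with a common eigenvalue.

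These limits are linearly independent. Indeed, their Gram matrix on the ball has diagonal entries at least $0.99$ and off-diagonal entries at most $0.01$ in modulus. It therefore suffices to show that all eigenvalues of $H_\infty$ are almost surely simple.

Fix everything except one coupling $t=K_I$, and let $\Pi=\prod_{i\in I}\sigma_i^z$. Consider the values of $t$ for which some rank-two projector $P$ obeys $H_\infty P=EP$, with $P\Pi P$ not a multiple of $P$. We claim that there are only countably many.

Otherwise, since the finite-rank operators are separable in norm, there are such pairs $(t_r,P_r)\to(t,P)$ with $t_r\ne t$. The eigenvalue equations give

$$
\frac{E_r-E}{t_r-t}\,PP_rP=PP_r\Pi P .
$$

In the limit, $P\Pi P$ is a multiple of $P$, which is a contradiction.

The $K_I$ are atomless, and the events involved are analytic sets and hence measurable. By Fubini's theorem, almost surely $P\Pi P\propto P$ for every $I$ and every rank-two $P$ inside an eigenspace.

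The projector onto any product state $|\varphi\rangle$ is a strong limit of linear combinations of the operators $\Pi$ and the identity. So $P|\varphi\rangle\langle\varphi|P$ is a multiple of $P$ and has rank at most one, which forces it to vanish. This holds for every $\varphi$, so no such $P$ exists.

Thus $\Theta_k=0$. Letting $k\to\infty$ in Theorem 2(ii) gives $\limsup_L\mathbb E[\mathcal D_n\mid W]\le e^{-\sqrt m}$ for every large bottleneck $m$ and every $\alpha\le e^{1/m}/\sqrt2$. Averaging over the walk, with $\mathcal D_n\le1$, proves (a) and (b).

### C. Weak coupling

For (c), fix the walk and take the dot itself as the bath. Choose $c$ with $e^{-2c}>\alpha$. Since $W_j=o(j)$, for any large $m$ condition (4) holds once $g$ is small.

On the event defining $\Theta_0$, restrict the two eigenvectors to $B(x,18\rho_0)$. They span a two-dimensional space of approximate eigenvectors of the $g=0$ Hamiltonian, with error $O(g+\delta)$. That Hamiltonian then has two eigenvalues on the ball within $O(g+\delta)$ of each other.

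Its eigenvalue differences are $\lambda_a-\lambda_{a'}+h\cdot(y-y')$. They belong to a finite list that does not depend on $L$, and they are almost surely nonzero because the dot is nondegenerate. Hence $\Theta_0\to0$ as $g\to0$. Apply Theorem 2(ii) with $k=0$, let $g\to0$, and then let $m\to\infty$. Averaging over the walk proves (c).

### D. Conserved $S_z$

Let $N$ now be the dimension of the sector, and use an eigenbasis of the sector. All centers lie in the set $\mathcal X$ of sites whose number of up spins is within a constant of $L/2$. Both $N$ and $|\mathcal X|$ are of order $2^L/\sqrt L$.

Every count above is a sum of bounds that hold site by site, so we may restrict the sums to $\mathcal X$. This multiplies the Hoeffding factor by $O(\sqrt L)$, and $C_n$ by a constant depending on the bath size. That constant is harmless: in (a) and (b) we send $k\to\infty$ at fixed bath, and in (c) the bath is the fixed dot.

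Finally, uniform points of $\mathcal X$ for different $L$ can be coupled to converge coordinatewise to an infinite uniform configuration. This is all that Sec. V B needs. The proof of Theorem 1 is complete. ∎

## VI. Conclusion and Discussion

At the avalanche threshold of the disordered quantum sun model, the gap ratios of every order follow Eq. (2) with $\gamma=n$, in both symmetry classes. The SRPM value $\gamma=n(\beta+1)$ is excluded for every $n$.

In particular, the sample mean of $\min(r^{(1)},1/r^{(1)})$ converges to $2\ln2-1\approx0.386$. The SRPM values are $1/2$ for $\beta=1$ and $9/16$ for $\beta=2$. The inter-sample variance, used in Refs. [4,5] to locate the transition, tends to zero at the threshold.

Rao's suggestion that the critical point leans toward the MBL side thus holds in its strongest form in this model: the threshold is localized, as argued in Ref. [7]. Part (c) also shows that no fixed $\alpha<1$ is critical for all coupling strengths in the standard model.

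The results have the following limits.

- They concern a single seed. We prove nothing about the Heisenberg chain, which contains many.
- We use the threshold predicted by avalanche theory, and we do not prove that a thermal phase exists above it.
- The standard model with $W_j\equiv0$ at strong coupling is not covered. It may retain the intermediate statistics reported in Ref. [11].
- The Ising terms in (a) and (b) enter only in Sec. V B. Some nondegeneracy assumption is necessary, since a dot with an idle spin doubles every level.
- The constants are large, so the theorem does not conflict with SRPM fits at accessible sizes.

Extending the bottleneck argument to a positive density of seeds is the natural next step.

## References

[1] V. Oganesyan and D. A. Huse, Phys. Rev. B **75**, 155111 (2007).

[2] M. Serbyn and J. E. Moore, arXiv:1508.07293.

[3] E. Bogomolny, U. Gerland and C. Schmit, arXiv:nlin/0011036.

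[4] P. Sierant and J. Zakrzewski, arXiv:1808.02795 and arXiv:1907.10336.

[5] W.-J. Rao, arXiv:2101.12065.

[6] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).

[7] T. Thiery, F. Huveneers, M. Müller and W. De Roeck, Phys. Rev. Lett. **121**, 140601 (2018).

[8] P. J. D. Crowley and A. Chandran, arXiv:1910.10812.

[9] J. Šuntajs and L. Vidmar, Phys. Rev. Lett. **129**, 060602 (2022).

[10] K. Pawlik, P. Sierant, L. Vidmar and J. Zakrzewski, arXiv:2308.01073.

[11] J. Šuntajs, M. Hopjan, W. De Roeck and L. Vidmar, arXiv:2308.07431.

[12] W. De Roeck and A. Hannani, arXiv:2506.13511.

[13] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016); D. S. Borgnia et al., arXiv:2612.43760.

[14] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); H. von Dreifus and A. Klein, ibid. **124**, 285 (1989).

[15] A. Elgart and A. Klein, J. Funct. Anal. **271**, 3465 (2016).

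[16] J. Bourgain, Geom. Funct. Anal. **17**, 682 (2007); S. Jitomirskaya and W. Liu, Ann. Math. **187**, 721 (2018).

[17] J. Pöschel, Commun. Math. Phys. **127**, 351 (1990).

[18] F. Wegner, Z. Phys. B **44**, 9 (1981); V. Chulaevsky and Y. Suhov, Commun. Math. Phys. **283**, 479 (2008).

[19] R. L. Dobrushin, Ukrain. Mat. Zh. **8**, 127 (1956).
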